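\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\bG}{\overline G}

\title{Simple Evidence and Price Competition\\ without Symmetry or Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ali, Lewis, and Vasserman show that all-or-nothing disclosure to competing firms can make every consumer type better off than uniform pricing, provided that tastes have a symmetric and log-concave density. We remove both assumptions. In a covered market with any number of firms, every pure-strategy equilibrium in uniform prices is strictly dominated, type by type, by an equilibrium of the disclosure game. We give an explicit gain that every type receives. In symmetric markets it exceeds half of the largest average gain that any information structure could deliver, and one half is the best possible fraction for equilibria with deterministic prices. The restriction to a pure-strategy benchmark cannot be dropped: in some markets, every equilibrium with all-or-nothing disclosure gives lower consumer surplus than a mixed equilibrium without disclosure. We also disprove their two conjectures on consumer optimality, and we compute the optimal surplus under deterministic prices in symmetric log-concave duopoly.
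\end{abstract}

\section{Introduction}

Privacy regulation often gives a consumer one decision for each seller: allow tracking or refuse it. A seller who may track her can tailor its price. A seller who may not will draw conclusions from her refusal. Whether this choice is worth more to consumers than a ban on personalized prices is therefore a question about equilibrium.

\citet{ALV}, henceforth ALV, show that the answer turns on competition.\footnote{References to their propositions and sections follow the version of August 15, 2020, arXiv:1912.04774.} They call the all-or-nothing technology \emph{simple evidence}. It never helps a consumer who faces a monopolist. With several firms, it supports an equilibrium in which every type is strictly better off than under uniform pricing (their Propositions 8 and 11). That conclusion assumes a symmetric and log-concave density of tastes. It thus leaves out markets where one firm has a better product, where tastes are polarized, or where a few consumers are very attached to a brand. We ask: \emph{how general is the benefit of simple evidence under competition?}

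Call the price that a firm quotes to a consumer who discloses nothing its \emph{list price}. In ALV's equilibrium, only a firm's loyal customers pay its list price, and all rivals offer these customers a price of zero. The list price is then a local monopoly price, which can far exceed the uniform price. Our construction adds a group of \emph{silent} consumers, who are nearly indifferent between firms and disclose to none of them. They would leave if a list price rose, and this holds list prices down. A group of the right size lets all list prices fall below their uniform levels together.

\paragraph{A Preview:}
Let $p_i^*$ and $\pi_i$ be firm $i$'s price and profit in any pure-strategy equilibrium of a covered market without disclosure. Let $R_i$ be the profit it could earn if all rivals priced at cost; then $R_i<\pi_i$. Our main result, Proposition~\ref{P:main}, constructs an equilibrium with simple evidence in which every type gains at least
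\[
\delta=\min_i\; p_i^*\Bigl(1-\sqrt{R_i/\pi_i}\Bigr).
\]
It places no restriction on the shape of the distribution. In symmetric markets, $\delta$ exceeds half of the largest average gain attainable with any evidence technology, and equilibria with deterministic prices cannot guarantee a larger fraction (Proposition~\ref{P:half}). Strict gains for all types also arise when some consumers initially buy nothing (Proposition~\ref{P:uncovered}).

One would like the same conclusion for mixed equilibria of the uniform-pricing game. Proposition~\ref{P:mixed} shows that it is false, even for average surplus. In a symmetric Hotelling market with a continuous positive density, every equilibrium with simple evidence, pure or mixed, can be worse for consumers than a mixed equilibrium without disclosure.

Finally, ALV conjecture that their duopoly equilibrium with simple evidence is the best pure-strategy equilibrium for consumers. They make the same conjecture for their equilibrium with rich evidence whenever the greedy segmentation is optimal.\footnote{See the last footnote of their Section 4.2.} The first conjecture fails for every continuous positive density (Proposition~\ref{P:never}), and the second fails for the uniform density (Observation~\ref{O:uniform}). Proposition~\ref{P:optimal} finds the optimal surplus with simple evidence and deterministic prices for every symmetric log-concave density.

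\paragraph{Implications:}
Where uniform prices are deterministic, the case for consumer control does not depend on the curvature of demand. Part of the benefit comes from consumers who refuse tracking altogether, since they protect the loyal customers with whom they are pooled. Where uniform prices are dispersed, the option to disclose can destroy an outcome that served consumers better.

\paragraph{Relationship to Literature:}
The model is ALV's. So is the idea that a loyal consumer should reveal herself to every firm except her favorite. Prices under full revelation are those of \citet{TV}.

\citet{Li}, \citet{BBM25}, and \citet{EGKL} characterize consumer-optimal information in oligopoly, extending \citet{BBM15}. The optimum is efficient and holds firm $i$ to $R_i$; we use this as a yardstick. Li also observes that $R_i<\pi_i$. \citet{AKZ} show that disclosure can approach this optimum when the consumer can certify any closed set containing her type. Those results concern ex ante surplus and need many messages. Ours holds type by type and gives each type only two messages for each firm.

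\citet{ABL} give conditions under which opting in to targeted discounts helps all consumers, in a model where list prices are set first and targeting is costly. \citet{RZ24} show that personalized pricing can hurt consumers when the market is not covered, and \citet{RZ25} study the externality that consumers who share data impose on those who do not. Our main proof uses the fact that equilibrium demand lies below a unit-elastic curve, a bound that is central in \citet{AZ}. Our counterexample builds on the mixed equilibria of \citet{Sh} and \citet{Va}.

\paragraph{Outline:}
Section~\ref{S:examples} gives two examples. Section~\ref{S:main} presents the model and the main result. Section~\ref{S:limits} treats mixed benchmarks and optimal equilibria, and Section~\ref{S:conclusion} concludes. Proofs are in the Appendix.

\section{Two Examples}\label{S:examples}

Both examples are \emph{Hotelling markets}. Two firms have zero cost. The consumer values their products at $t_1=V+x/2$ and $t_2=V-x/2$, where $x$ has a density $q$ on $[-X,X]$. Her outside option is $0$, and $V\ge 2X$. We write $x_1=x$ and $x_2=-x$ for her preference for each firm over the other. ALV's duopoly has $X=2$, which is a choice of units.

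\subsection{Uniform Tastes}

Let $x$ be uniform on $[-2,2]$. Without disclosure, both firms charge $2$. ALV's equilibria have an average price of $3/4$ with simple evidence and $2/3$ with rich evidence.

Consider instead list prices of $3/4$ and the following behavior. Types with $|x|\ge 3/4$ reveal themselves only to the distant firm, which charges them $0$. Types with $1/12<|x|<3/4$ reveal themselves to both firms and pay $|x|$. Types with $|x|\le 1/12$ are silent.

If a firm changes its list price to $z\le 2$, the types who buy at that price form a set of length
\[
\tfrac{17}{12}\ \text{ for } z\le\tfrac23,\qquad
\tfrac{25}{12}-z\ \text{ on }[\tfrac23,\tfrac34],\qquad
\tfrac{17}{6}-2z\ \text{ on }[\tfrac34,\tfrac56],\qquad
2-z\ \text{ for } z\ge\tfrac56 .
\]
So $z=3/4$ is optimal. A silent type gains nothing by revealing herself, because a firm that unexpectedly learns her type merely matches the surplus she would get at its rival's list price. Everyone buys from the nearer firm, and the average price is $\frac23\cdot\frac34+\int_{1/12}^{3/4}\frac{x}{2}\,dx=\frac{23}{36}$. Lemma~\ref{L:construct} below supplies the remaining beliefs and prices.

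\begin{observation}\label{O:uniform}
With uniform tastes, both simple and rich evidence admit an efficient pure-strategy equilibrium whose average price is $23/36<2/3$.
\end{observation}

The greedy segmentation is optimal for the uniform distribution (ALV, Proposition 4). This example therefore refutes both conjectures.

\subsection{A Long Tail of Loyal Customers}\label{S:tail}

Let $X\ge 3/2$, and let $x$ be symmetric about zero with
\begin{equation}\label{E:tail}
Q(z)\equiv\Pr(x\ge z)=
\begin{cases}
(1-z)/2 & 0\le z\le 1/2,\\
1/4 & 1/2\le z\le 1,\\
\frac12\min\{1/(1+z),\,X-z\} & 1\le z\le X.
\end{cases}
\end{equation}
The density is at most $1/2$, and $(1+y)\Pr(x\ge y)\le 1/2$ for all $y\ge -1$. Hence it is an equilibrium without disclosure for both firms to charge $1$.

In ALV's equilibrium, the list price $r$ maximizes $zQ(z)$, so $r\ge X-1/2$. The average price is $2\int_0^rQ\ge\ln\frac{2X+1}{4}$. Without log-concavity, their equilibrium can thus be worse than uniform pricing by an arbitrarily large factor.

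Now let $\rho=2\max_z zQ(z)$, which is less than $1$, and let the types with $|x|\le\sqrt\rho-1/2$ be silent. The construction in the next section shows that this supports list prices of $\sqrt\rho$. Every type then pays less than under uniform pricing.

\section{Voluntary Disclosure to Competing Firms}\label{S:main}

\subsection{Environment}

\paragraph{The Pricing Problem.}
There are $n\ge2$ firms with zero cost and one consumer with unit demand. Her type $t=(t_1,\dots,t_n)$ lists her values for the products. It is drawn from a probability measure $\mu$ on a compact convex set $T\subset\mathbb R^n$. Her outside option is a constant $t_0$ below all of these values; $t_0=-\infty$ means that she must buy. For a price vector $p$, define
\[
w_i(t;p)=t_i-\max\Bigl\{t_0,\ \max_{j\ne i}(t_j-p_j)\Bigr\},\qquad v_i(t)=t_i-\max_{j\neq i}t_j ,
\]
where $j$ ranges over firms. These are the most she would pay firm $i$ when its rivals charge $p$ and when they charge zero. Thus $v_i\le w_i$. Let
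\[
Q_i(z)=\mu(v_i\ge z),\qquad R_i=\max_{z\ge0} zQ_i(z),
\]
and let $r_i$ be the lowest maximizer, the \emph{local monopoly price}.

We assume throughout that each $t_i$ and each difference $t_i-t_j$ ($i\neq j$) has an atomless distribution, and that each firm is the favorite with positive probability, so that $R_i>0$. Both of ALV's competitive models satisfy these assumptions.

In the \emph{benchmark}, there is no disclosure and firms set uniform prices simultaneously. A pure-strategy benchmark equilibrium $p^*$ is \emph{covered} if every type has at least two offers at $p^*$ that are as good as her outside option. This holds when the consumer must buy, as in ALV's $n$-firm benchmark, and in a Hotelling market with large $V$.

\paragraph{The Disclosure Game.}
The consumer sends a private message to each firm. With \emph{simple} evidence, type $t$ either reveals herself by sending $\{t\}$ or conceals by sending $T$. With \emph{rich} evidence, she may send any closed convex subset of $T$ that contains $t$.

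\paragraph{Timeline and Equilibrium Concept.}
After receiving their messages, firms simultaneously quote nonnegative prices, and the consumer chooses. An equilibrium is a perfect Bayesian equilibrium. A firm's belief concerns the type and the messages sent to other firms. It respects the evidence and follows Bayes' rule where possible. In a \emph{pure-price} equilibrium no firm randomizes, although the consumer may.

The equilibria we construct are in pure strategies and have \emph{passive beliefs}: a firm that receives an unexpected message believes that its rivals received their equilibrium messages. ALV use such beliefs too. Our impossibility results and upper bounds allow arbitrary off-path beliefs.

A type's \emph{loss} is $\max_i t_i$ minus her payoff. It equals her payment plus the value she forgoes by not buying her favorite product.

\subsection{Constructing Equilibria with Silent Types}

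Fix positive list prices $p$ and write $w_i$ for $w_i(\cdot\,;p)$. A type is \emph{loyal} to firm $i$ if $v_i\ge p_i$. Let $L$ be the set of types loyal to some firm. A \emph{silent set} is a Borel set $S\subseteq T\setminus L$ whose members each have $w_i\ge p_i$ for some $i$. The remaining types are \emph{open}. We prescribe the following play.
\begin{itemize}[noitemsep]
\item A type loyal to $i$ conceals only from $i$. The other firms quote $0$, and she buys from $i$ at $p_i$.
\item A silent type conceals from every firm and takes her best offer at the list prices.
\item An open type reveals herself to every firm. Firm $i$ quotes $\max\{v_i,0\}$, and she buys from her favorite.
\end{itemize}
If firm $i$ changes its list price to $z$, it sells at that price to a mass
\[
d_i(z)=Q_i(\max\{z,p_i\})+\mu(S\cap\{w_i\ge z\}).
\]

\begin{lemma}\label{L:construct}
Suppose that for each $i$, $d_i(p_i)>0$ and $p_i$ maximizes $zd_i(z)$. Then the prescribed play arises in a pure-strategy equilibrium with simple evidence and passive beliefs. Every type obtains at least $\max_i(t_i-p_i)$. If $L\cup S$ is closed, the same holds with rich evidence.
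\end{lemma}

ALV's equilibrium with simple evidence is the case $p_i=r_i$ and $S=\emptyset$. For other list prices, the silent set must meet two needs. It must contain enough of a firm's own marginal customers to deter a price increase. It must also contain few enough of its rivals' marginal customers to deter a price cut.

The next lemma says when both needs can be met. Let $D_i(z)=\mu(w_i\ge z)$ be firm $i$'s demand from the whole population when rivals charge $p$. Let $E_i(z)$ be the mass of types with $z\le w_i<p_i$ who would buy nothing at the prices $p$. Thus $E_i(z)=0$ for $z\ge p_i$.

\begin{lemma}\label{L:pool}
Suppose that for each $i$ there is a number $\Pi_i\ge R_i$ such that
\begin{equation}\label{E:key}
D_i(z)-D_i(p_i)-E_i(z)\le\Pi_i\Bigl(\frac1z-\frac1{p_i}\Bigr)\qquad\text{for all }z\ge R_i .
\end{equation}
Then some silent set satisfies the hypothesis of Lemma~\ref{L:construct}, with $L\cup S$ closed.
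\end{lemma}

The proof silences each firm's least attached customers until its profit at the list price reaches $\Pi_i$.

\subsection{Every Type Benefits from Simple Evidence}

\begin{proposition}\label{P:main}
Let $p^*$ be any covered pure-strategy benchmark equilibrium, with profits $\pi_1,\dots,\pi_n$. Then
\[
\delta\equiv\min_i\;p_i^*\Bigl(1-\sqrt{R_i/\pi_i}\Bigr)>0 .
\]
With simple evidence, and also with rich evidence, there is a pure-strategy equilibrium with passive beliefs in which every type's payoff exceeds her benchmark payoff by at least $\delta$.
\end{proposition}

To see the idea, cut every price by $\delta$. Price differences do not change, so each firm has the same marginal customers as before. It would like to raise its price again because it has too many inframarginal customers. We let some of those customers reveal themselves to all firms, so that sales at the list price shrink in proportion to the price. Profit at the list price becomes $\pi_i(1-\delta/p_i^*)^2$. The firm accepts this as long as it is at least $R_i$, which bounds what it could earn from loyal customers alone.

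The next result assesses the size of $\delta$.

\begin{proposition}\label{P:half}
In the setting of Proposition~\ref{P:main}, suppose that all firms charge the same price $p^*$ and have the same ratio $\rho=R_i/\pi_i$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Under any evidence technology, no equilibrium raises ex ante consumer surplus by more than $\Delta\equiv(1-\rho)p^*$. The gain $\delta$ equals $\Delta/(1+\sqrt\rho)$, which exceeds $\Delta/2$.
\item For each $\rho\in[1/2,1)$ there is such a market in which every pure-price equilibrium with simple evidence gives a positive mass of types a gain of at most $\delta$.
\end{enumerate}
\end{proposition}

Letting $\rho\to1$ in part (b) shows that pure-price equilibria with simple evidence cannot guarantee every type a fraction of $\Delta$ above one half.

Strict gains do not require coverage. Consider ALV's $n$-firm model, in which $\mu$ has a continuous positive density on $[\underline t,\overline t]^n$ with $\underline t>0$, and let the outside option be $0$.

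\begin{proposition}\label{P:uncovered}
In this model, let $p^*$ be a pure-strategy benchmark equilibrium in which a positive mass of types buys nothing. With simple evidence, there is a pure-strategy equilibrium with passive beliefs in which every type is strictly better off than at $p^*$.
\end{proposition}

Within this model, Propositions~\ref{P:main} and~\ref{P:uncovered} together treat every pure-strategy benchmark except those in which exactly one firm charges $\underline t$ or less.

\section{The Limits of Simple Evidence}\label{S:limits}

\subsection{When the Benchmark Is Mixed}

The results above take a pure-strategy equilibrium as the benchmark, as ALV do. This restriction is necessary.

\begin{proposition}\label{P:mixed}
There is a symmetric, continuous, positive density on an interval $[-X,X]$ with the following property. For every $V\ge2X$, the Hotelling market has a symmetric mixed benchmark equilibrium whose ex ante consumer surplus is strictly higher than that of every equilibrium, pure or mixed, with simple evidence.
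\end{proposition}

The market contains nearly indifferent \emph{shoppers}, moderately attached \emph{regulars}, and a few very attached \emph{devotees}. In the benchmark, competition for shoppers spreads prices over a range too narrow to dislodge many regulars, so the allocation is almost efficient. Each firm earns barely more than it could get from its devotees alone. Consumer surplus is therefore close to the information-design bound.

A disclosure equilibrium could come as close only if prices were dispersed and almost all shoppers were silent. But a shopper who faces these dispersed prices gains by revealing herself to one of the firms, whatever their off-path beliefs.

\subsection{Optimal Equilibria in Duopoly}

We now return to ALV's conjecture for simple evidence. Consider a Hotelling market whose density $q$ is continuous and positive on $[-X,X]$.

\begin{proposition}\label{P:never}
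For every such density, some pure-strategy equilibrium with simple evidence gives strictly higher ex ante consumer surplus than ALV's equilibrium with simple evidence.
\end{proposition}

Profit is flat at the local monopoly price. A cut of $\e$ in a list price can therefore be supported by a silent set of mass $o(\e)$, while it saves every loyal customer $\e$.

When $q$ is also symmetric and log-concave, we can find the optimum. Drop the firm subscripts from $Q$, $R$, and $r$. Let $A(z)=R/z-Q(z)$ for $0<z\le r$, and $A(z)=0$ for $z\ge r$. This is the mass of silent customers that a firm needs in order to earn $R$ at a list price $z\le r$.

\begin{proposition}\label{P:optimal}
Suppose that $q$ is symmetric and log-concave. The equation $\hat p^{\,2}\bigl(q(0)+q(\hat p)\bigr)=R$ has a unique solution in $(0,r)$. Among pure-price equilibria with simple evidence, symmetric or not, the lowest list price is $\hat p$, and the infimum of the expected loss is
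\[
\Lambda=2R+2\int_0^{\hat p}\bigl[Q(s)-Q(\hat p)-A(\hat p+s)\bigr]^+\,ds .
\]
\end{proposition}

For uniform tastes on $[-2,2]$, we get $\hat p=1/\sqrt2$ and $\Lambda=\frac{3-\sqrt2}{2}-\frac{\ln2}{4}\approx0.620$. The expected loss is $0.75$ in ALV's equilibrium with simple evidence and $0.5$ under optimal information design.

\section{Conclusion}\label{S:conclusion}

ALV's finding that simple evidence can benefit every consumer type under competition needs neither symmetry nor log-concavity. The incentive constraints of a pure-strategy benchmark already supply the marginal consumers who can hold lower list prices in place. A mixed benchmark need not supply them, and disclosure can then hurt consumers in every equilibrium.

Like ALV's, our positive results concern the existence of good equilibria, and they use private messages. Silent types would gain if they could make their types common knowledge. We have not determined the best equilibrium when firms may randomize, nor whether rich evidence can improve on every mixed benchmark.

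\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{L:construct} on p.~\pageref{L:construct}]
Let $a(t)$ be the vector of prices quoted to type $t$ in the prescribed play, and let $U(t)$ be her payoff. On $L\cup S$ we have $U(t)=\max_i(t_i-p_i)$. An open type obtains her second-highest value. Since $v_i<p_i$ for all $i$, this is at least $\max_i(t_i-p_i)$. In each case she takes a best option at the prices $a(t)$.

After the message $T$, firm $i$ uses Bayes' rule and charges $p_i$. After $\{t\}$, it believes that its rivals charge $a(t)$, and it charges
\[
b_i(t)=\max\{w_i(t;a(t)),0\}.
\]
This equals $a_i(t)$ whenever $t$ is supposed to reveal herself to $i$. The consumer always takes a best option. She breaks ties first in favor of firms that quote a positive price and received a message other than $T$, and next in favor of other firms that quote a positive price.

The list price is optimal by hypothesis. After $\{t\}$, any price above $b_i(t)$ is rejected. If $b_i(t)>0$, that price is accepted. Indeed, a rival has equal priority in a tie only if $t$ is open and that rival is her favorite, and then $b_i(t)=0$. So $b_i(t)$ is optimal.

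For every firm, $t_i-p_i\le U(t)$ and $t_i-b_i(t)\le U(t)$. Hence no change in any number of messages benefits the consumer.

Now suppose that $L\cup S$ is closed. The function $U$ equals the continuous function $\max_i(t_i-p_i)$ on this set. On the complement it is continuous and weakly larger than that function. So $U$ is lower semicontinuous. After any other closed message $M$, let firm $i$ believe that the type is some $\hat t\in\arg\max_{t\in M}(t_i-U(t))$ and that its rivals received the prescribed messages of $\hat t$. As above, $b_i(\hat t)$ is optimal. For each $t\in M$,
\[
b_i(\hat t)\ge\hat t_i-U(\hat t)\ge t_i-U(t),
\]
so these messages also yield no offer better than $U(t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:pool} on p.~\pageref{L:pool}]
Letting $z\to\infty$ in \eqref{E:key} gives $D_i(p_i)\ge\Pi_i/p_i$. Also $Q_i(p_i)\le R_i/p_i\le\Pi_i/p_i$. Define
\[
S_i=\{t: v_i<p_i\le w_i\le k_i\}.
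\]
As $k_i$ increases from $p_i$, the mass of $S_i$ rises continuously from $0$ to $D_i(p_i)-Q_i(p_i)$. Choose $k_i$ so that $Q_i(p_i)+\mu(S_i)=\Pi_i/p_i$, and let $S=\bigcup_iS_i$.

A type with $w_i\ge p_i$ is not loyal to any $j\ne i$, so $S$ is a silent set. The set $L\cup S=L\cup\bigcup_i\{p_i\le w_i\le k_i\}$ is closed. Ties between firms have probability zero, so $d_i(p_i)=\Pi_i/p_i$. It remains to show that $zd_i(z)\le\Pi_i$.
\begin{itemize}[noitemsep]
\item If $z>k_i$, then $zd_i(z)=zQ_i(z)\le R_i\le\Pi_i$.
\item If $p_i<z\le k_i$, every type with $p_i\le w_i<z$ is loyal to $i$ or belongs to $S_i$. Since $v_i\le w_i$, she rejects $z$. Thus $d_i(z)\le d_i(p_i)+D_i(z)-D_i(p_i)\le\Pi_i/z$.
\item If $R_i\le z<p_i$, almost all new customers are silent types with $z\le w_i<p_i$, and these types buy from a rival at $p$. Thus $d_i(z)\le d_i(p_i)+D_i(z)-D_i(p_i)-E_i(z)\le\Pi_i/z$.
\item If $z<R_i$, then $zd_i(z)\le z<\Pi_i$.\qedhere
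\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:main} on p.~\pageref{P:main}]
Each firm can earn at least $R_i>0$, so all benchmark prices are positive. By coverage, the outside option drops out of $w_i(t;p)$ for all $p\le p^*$. In particular, $w_i(t;p^*)\ge v_i(t)+\min_jp_j^*$. Hence
\[
\pi_i\ge\bigl(r_i+\min_jp^*_j\bigr)Q_i(r_i)>R_i ,
\]
and $\delta>0$.

Let $p_i=p_i^*-\delta$ and $\Pi_i=\pi_i(p_i/p_i^*)^2$. The definition of $\delta$ gives $p_i>0$ and $\Pi_i\ge R_i$. Since $w_i(t;p)=w_i(t;p^*)-\delta$, the quantity $D_i(z)$ is firm $i$'s benchmark demand at the price $z+\delta$. Optimality of $p_i^*$ gives $D_i(z)\le\pi_i/(z+\delta)$, with equality at $z=p_i$. Therefore, for all $z>0$,
\[
D_i(z)-D_i(p_i)\le\frac{\pi_i}{z+\delta}-\frac{\pi_i}{p_i^*}
=\Pi_i\Bigl(\frac1z-\frac1{p_i}\Bigr)-\frac{\pi_i\,\delta\,(z-p_i)^2}{(p_i^*)^2\,z\,(z+\delta)} .
\]
This implies \eqref{E:key}. By Lemmas~\ref{L:construct} and~\ref{L:pool}, each technology has an equilibrium in which type $t$ obtains at least $\max_i(t_i-p_i^*)+\delta$.
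\end{proof}

The proofs of Propositions~\ref{P:half} and~\ref{P:optimal} use the following necessary conditions. In a duopoly, $j$ denotes the rival of $i$.

\begin{lemma}\label{L:necessary}
Consider a pure-price equilibrium with simple evidence in a Hotelling market, with list prices $p_1,p_2$. Let $\nu_i$ be the measure of consumers with $x_i<p_i$ who conceal from $i$ and buy from $i$, and let $N_i(s)=\nu_i(x_i\le s)$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item A type with $x_i\ge0$ has a loss of at least $\min\{x_i,p_i\}$.
\item The measure $\nu_i$ is carried by $\{p_i-p_j\le x_i<p_i\}$.
\item If $p_i<r_i$, then $p_i>0$, $N_i(p_i)\ge R_i/p_i-Q_i(p_i)$, and
\begin{equation}\label{E:nec}
N_i(z-p_j)+Q_i(p_i)-Q_i(z)\ge R_i\Bigl(\frac1{p_i}-\frac1z\Bigr)\qquad\text{for }p_i<z\le X.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Any price below $x_i$ is accepted for sure, so firm $i$ charges a revealed type at least $x_i$. Buying from $j$, or not buying, also entails a loss of at least $x_i$. This proves (a). It also shows that types with $x_i>p_i$ conceal from $i$ and buy from $i$.

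We claim that almost every consumer counted in $\nu_i$ conceals from $j$ as well. Her equilibrium payoff is $U=t_i-p_i<t_j$. Prices are deterministic, so every message pair that her type uses gives exactly $U$. Suppose that her type reveals to $j$ with positive probability. Then $j$'s price to her is at least $t_j-U>0$, and any price below $t_j-U$ would sell for sure. Optimality requires $j$ to sell with probability one after this message. So she does not buy from $i$ when she reveals to $j$, which proves the claim. She therefore weakly prefers $i$ at the list prices, which gives (b).

For (c), let $\Pi_i=p_i(Q_i(p_i)+N_i(p_i))$ be the profit at the list price. A list price $z\in(p_i,X]$ is below $t_i$ for all types. It would sell to all types with $x_i>z$ and, by the claim, to the consumers in $\nu_i$ with $x_i>z-p_j$. Hence
\[
z\bigl(Q_i(z)+N_i(p_i)-N_i(z-p_j)\bigr)\le\Pi_i .
\]
Taking $z=r_i$ gives $\Pi_i\ge R_i$, which yields the first two assertions. Rearranging shows that the left side of \eqref{E:nec} is at least $\Pi_i(1/p_i-1/z)$.
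\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:half} on p.~\pageref{P:half}]
(a) The benchmark is efficient and has $\sum_i\pi_i=p^*$. Under any technology, firm $i$ earns at least $R_i$ by charging $r_i$ after every message. So consumer surplus rises by at most $\sum_i(\pi_i-R_i)=\Delta$. Finally, $\delta=(1-\sqrt\rho)p^*=\Delta/(1+\sqrt\rho)$.

(b) Take the market \eqref{E:tail}, where $p^*=1$, $\pi_i=1/2$, and $r\ge1$. The ratio $\rho=2R$ is continuous in $X$, equals $1/2$ at $X=3/2$, and tends to $1$ as $X\to\infty$. So it takes every value in $[1/2,1)$.

Suppose that $p_i<1$ in a pure-price equilibrium. Since $q\le1/2$, Lemma~\ref{L:necessary}(b) gives $N_i(z-p_j)\le(z-p_i)/2$. Divide \eqref{E:nec} by $z-p_i$ and let $z\downarrow p_i$. If $p_i<1/2$, we obtain $p_i^2\ge R\ge1/4$, a contradiction. If $p_i\in[1/2,1)$, then $Q$ is constant just to the right of $p_i$, and we obtain $p_i^2\ge2R=\rho$.

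Thus $p_i\ge\sqrt\rho$ in all cases. By Lemma~\ref{L:necessary}(a), types with $x_i\ge1$ have a loss of at least $\sqrt\rho$. Their benchmark loss is $1$, so they gain at most $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:uncovered} on p.~\pageref{P:uncovered}]
Since some types do not buy and all profits are positive, $\underline t<p_i^*<\overline t$ for all $i$. Hence $w_i(t;p^*)\ge v_i(t)+\underline t$, and so $\pi_i>R_i$. Let $p_i=p_i^*-\eta$ for all $i$, with $\eta\ge0$ small. We verify \eqref{E:key}.

Let $f$ be the density of $\mu$, extended by zero, and let $u(t_{-i})=\max\{0,\max_{j\neq i}(t_j-p_j)\}$. The variable $w_i$ has the bounded density
\[
g(\eta,z)=\int f\bigl(z+u(t_{-i}),t_{-i}\bigr)\,dt_{-i}.
\]
Every positive level set of $u$ is null, and $p_i^*\in(\underline t,\overline t)$. By dominated convergence, $g$ is continuous at $(0,p_i^*)$. The first-order condition gives $(p_i^*)^2g(0,p_i^*)=\pi_i$. For $z\neq p_i$, define
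\[
\varphi(\eta,z)=\frac{D_i(z)-D_i(p_i)}{1/z-1/p_i}.
\]
This is $zp_i$ times the average of $g(\eta,\cdot)$ between $z$ and $p_i$, so it tends to $\pi_i$ as $(\eta,z)\to(0,p_i^*)$. It is continuous at every other point $(0,z)$ with $z>0$. Optimality of $p_i^*$ gives $\varphi(0,z)\le\pi_i$ for $z<p_i^*$ and $\varphi(0,z)\ge\pi_i$ for $z>p_i^*$. By compactness, as $\eta\to0$ and uniformly over $z\in[R_i,\overline t]$,
\[
\varphi(\eta,z)\le\pi_i+o(1)\ \text{ for }z<p_i,\qquad \varphi(\eta,z)\ge\pi_i-o(1)\ \text{ for }z>p_i .
\]

Next, $E_i(z)=\mu(z\le t_i<p_i\text{ and }t_j<p_j\text{ for all }j\ne i)$. The density and all the gaps $p_j-\underline t$ are bounded away from zero. So there is $c>0$, independent of small $\eta$, with $E_i(z)\ge c(1/z-1/p_i)$ on $[R_i,p_i]$.

Fix $\Pi_i$ with $\max\{R_i,\pi_i-c\}<\Pi_i<\pi_i$. For small $\eta>0$, the bounds above give \eqref{E:key} on $[R_i,\overline t]$. For $z>\overline t$, it holds because $D_i(z)=0$ and $p_iD_i(p_i)\to\pi_i>\Pi_i$.

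Take the silent set from Lemma~\ref{L:pool} and remove the null set of types whose best list offer gives exactly zero. In the equilibrium of Lemma~\ref{L:construct}, benchmark buyers gain at least $\eta$. Every type has a positive payoff, since loyal and open types obtain at least $\underline t$. So benchmark nonbuyers gain as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mixed} on p.~\pageref{P:mixed}]
For small $\e>0$, let $K=(6/5-\sqrt\e)/\e$, $X=K+1$, and $m=1-2\e-\e^2$. Let $q$ be the sum of continuous densities for the following groups, chosen symmetrically across the firms:
\begin{itemize}[noitemsep]
\item shoppers, with mass $m/5$ and $|x|<\e$;
\item regulars of each firm $i$, with mass $2m/5$ and $|x_i-1|<\e$;
\item devotees of each firm $i$, with mass $\e$ and $K<x_i<X$;
\item a residual group, with mass $\e^2$, uniform on $[-X,X]$.
\end{itemize}
Part A constructs a benchmark equilibrium with expected loss $12/5+O(\e)$. Part B shows that no sequence of disclosure equilibria, with $\e\to0$ and arbitrary $V\ge2X$, has expected loss at most $12/5+o(1)$. Together these prove the result for all small $\e$.

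\medskip\noindent\textbf{Part A: The benchmark.} Write $a\lesssim b$ for $a\le b+O(\e)$. First restrict prices to $I=[3/2,7/2]$. Payoffs are continuous, so the fixed-point theorem of \citet{Gl}, applied to the common best-response correspondence, gives a symmetric mixed equilibrium $G$. Let $\pi$ be its profit, and let $l$ and $h$ be the endpoints of its support. Every price in the support earns $\pi$. Let $\bG(z)=G([z,\infty))$. Demand $D(z)$ against $G$ satisfies
\[
\Phi(z+\e)\lesssim5D(z)\lesssim\Phi(z-\e),\qquad\text{where }\Phi(z)=2\bG(z-1)+\bG(z)+2\bG(z+1).
\]
Put $\gamma=\bG(l+1-\e)$, $\theta=\bG(h-1-\e)$, and $\alpha=\bG(h-\e)$.

\smallskip\noindent\underline{Step A1}: $5\pi\gtrsim6+\gamma$.
The price $l$ gives $5\pi\lesssim l(3+2\gamma)$. If $l+1-2\e\in I$, that price gives $5\pi\gtrsim(l+1)(2+\gamma)$. Together these imply $l(1+\gamma)\gtrsim2+\gamma$, and so
\[
5\pi\gtrsim\frac{(3+2\gamma)(2+\gamma)}{1+\gamma}\ge6+\gamma .
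\]
Otherwise $l>5/2+2\e$, and the price $7/2$ gives $5\pi\gtrsim7\ge6+\gamma$.

\smallskip\noindent\underline{Step A2}: $\pi=6/5+O(\e)$, $h=3+O(\e)$, and $\gamma=O(\e)$.
The price $h$ gives $5\pi\lesssim h(2\theta+\alpha)$. Thus $h\gtrsim2$, and $h-2\e\in I$. Compare this price with a draw from $G$ conditioned on $[h-\e,h]$. It sells whenever the draw does. When the rival's price lies in that interval, it sells to all shoppers, whereas by symmetry the draw sells to half of them on average. Hence
\[
\pi\ge(h-2\e)\bigl(\pi/h+m\alpha/10\bigr),
\]
and $\alpha=O(\e)$. It follows that $6+\gamma\lesssim5\pi\lesssim2h\theta$, so $h\gtrsim3$.

The price $h-1-2\e$ therefore lies in $I$. Since $h-2\le l$, it gives $(h-1)(2+\theta)\lesssim5\pi\lesssim2h\theta$. So $2(h-1)\lesssim(h+1)\theta\le h+1$, that is, $h\lesssim3$. The chain $6+\gamma\lesssim5\pi\lesssim2h\lesssim6$ completes the step.

\smallskip\noindent\underline{Step A3}: No price outside $I$ is profitable.
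For $z\in[2-\e,5/2]$, the price $z-\e$ gives $z(2+\bG(z))\lesssim6$, so $\bG(z)\lesssim6/z-2$. Now consider a deviation to $z\notin I$.
\begin{itemize}[noitemsep]
\item If $z\le1$, then $5zD(z)\le5$.
\item If $1\le z\le3/2$, then $5zD(z)\lesssim z\bigl(3+2\bG(z+1-\e)\bigr)\lesssim z\bigl(\frac{12}{z+1}-1\bigr)\le5.7$.
\item If $7/2\le z\le5$, then $5zD(z)\lesssim10\,\bG(5/2-\e)\lesssim4$.
\item If $z>5$, only the firm's devotees and the residual group can buy, and none buys if $z>K+5$. Profit is at most $(K+5)(\e+\e^2)=6/5-\sqrt\e+O(\e)<\pi$.
\end{itemize}
So $G$ is a benchmark equilibrium for small $\e$.

Everyone buys in this equilibrium. A consumer buys her less preferred product only if $|x|\le2$. A regular does so only if some price is at least $l+1-\e$, which has probability at most $2\gamma$. A shopper forgoes at most $\e$. The expected loss is therefore $2\pi+O(\e)=12/5+O(\e)$.

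\medskip\noindent\textbf{Part B: The disclosure game.} Suppose that a sequence of equilibria, with $\e\to0$, has expected loss at most $12/5+o(1)$. Let $P_i$ be firm $i$'s possibly random list price, with law $G_i$ and $\bG_i(z)=\Pr(P_i\ge z)$. Let $\Pi_i$ and $Y_i$ be its ex ante profits from consumers who conceal from it and who reveal to it. Let $Y_i^d$ be the part of $Y_i$ earned from its own devotees. The expected loss is $\sum_i(\Pi_i+Y_i)+W$, where $W\ge0$ is the expected forgone value. Call a consumer silent if she conceals from both firms.

\smallskip\noindent\underline{Step B1}: $W\to0$, $Y_i\to0$, and $\Pi_i\to6/5$.
Any price below $x_i$ is accepted. So firm $i$ earns at least $x_i$ from a revealed type, and the list price $K$ would sell to all of its concealing devotees. Hence $\Pi_i+Y_i^d\ge\e K\to6/5$. It follows that $W\to0$, $\Pi_i+Y_i\to6/5$, and $Y_i-Y_i^d\to0$. In particular, all but $o(1)$ of $i$'s regulars conceal from $i$.

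For $2<z\le V$, firm $j$ could charge $z-2$ after every message. It would sell to those regulars whenever $P_i\ge z$. Its equilibrium profit is bounded, so $(z-2)\bG_i(z)$ is bounded. Since $\bG_i$ is nonincreasing, there is a constant $C$ with
\begin{equation}\label{E:tight}
\bG_i(z)\le C/z\qquad\text{for }0<z\le2V .
\end{equation}
By staying silent, a devotee of $i$ would have a loss of at most
\[
\min\{P_i,X+P_j,2V\}\le\min\{P_i,X\}+\min\{P_1,P_2,2V\}.
\]
By \eqref{E:tight} and independence, the expectation is $O(\log X)$. Her expected equilibrium payment is no larger. Thus $Y_i^d=O(\e\log X)\to0$, which completes the step.

\smallskip\noindent\underline{Step B2}: All but $o(1)$ of the regulars and shoppers are silent.
Almost every list price earns $\Pi_i$, so $P_i\ge\Pi_i=6/5-o(1)$ almost surely. By charging $1/10$ after each revelation, firm $j$ would sell to every regular or shopper who reveals only to $j$. These consumers thus have mass at most $10Y_j\to0$. Hence all but $o(1)$ of the regulars are silent, and all but $o(1)$ of the shoppers are silent or reveal to both firms.

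By \eqref{E:tight}, and since $V\to\infty$, we can pass to a subsequence along which each $P_i$ converges in law to a finite variable $P_i^\infty$. We may also assume that the fraction of shoppers who are silent converges to some $s\in[0,1]$. Take $P_1^\infty$ and $P_2^\infty$ independent, and let $l_i$ be the lowest point in the support of $P_i^\infty$. A deviation by $i$ to a fixed list price $z$ gives, in the limit,
\begin{equation}\label{E:limit}
z\bigl(2\Pr(P_j^\infty>z-1)+s\Pr(P_j^\infty>z)\bigr)\le6 .
\end{equation}
Letting $z\uparrow l_j+1$ gives $l_j\le2$.

Conversely, fix $\eta>0$. The event $\{P_i<l_i+\eta\}$ has probability bounded away from zero, and conditional on it, list profit is still $\Pi_i$. Since $W\to0$, conditional sales to the rival's regulars vanish. Conditional list sales are therefore at most $(2+s)/5+o(1)$. Hence $6\le(l_i+\eta)(2+s)$. We conclude that $l_1=l_2=2$ and $s=1$.

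Inequality \eqref{E:limit} now shows that $P_i^\infty\in[2,3]$ and
\begin{equation}\label{E:dom}
\Pr(P_i^\infty\ge z)\le6/z-2\qquad\text{for }2\le z\le3 .
\end{equation}

\smallskip\noindent\underline{Step B3}: For small $\e$, a silent shopper's expected loss exceeds $2.2$.
Total revenue at list prices below $4$ is $\sum_i\Pi_i\Pr(P_i<4)\to12/5$. Firm $i$'s sales to its own regulars contribute at most $\frac25\E\min\{P_i,4\}$. Silent shoppers contribute at most $\frac15(\E\min\{P_1,P_2,4\}+\e)$. All other sales contribute $o(1)$. Thus
\[
12\le2\,\E P_1^\infty+2\,\E P_2^\infty+\E\min\{P_1^\infty,P_2^\infty\}.
\]
By \eqref{E:dom}, $\E P_i^\infty\le6\ln(3/2)$. Therefore $\E\min\{P_1^\infty,P_2^\infty\}\ge12-24\ln(3/2)>2.26$. A silent shopper's expected loss is at least $\E\min\{P_1,P_2,4\}$, which proves the step.

For each small $\e$, fix a shopper type $t$ that is silent with positive probability. Her equilibrium loss exceeds $2.2$. Let $\psi_i(z)$ be firm $i$'s expected profit from quoting her $z$ when she reveals only to $i$.

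\smallskip\noindent\underline{Step B4}: For small $\e$,
\begin{equation}\label{E:psi}
\psi_i(1.9)\ge1.87,\qquad \psi_i(z)\le1.83\ \text{ for all }z\ge2.1 .
\end{equation}
Since $l_j=2$, we have $\psi_i(1.9)\to1.9$. In general, $\psi_i(z)\le z\bG_j(z-\e)$. By weak convergence and \eqref{E:dom}, the supremum of this bound over $[2.1,10]$ is at most $6-2(2.1)+o(1)=1.8+o(1)$.

If $z>t_i$, then $\psi_i(z)=0$. If $10<z\le t_i$, the list price $z-2$ would sell to all silent regulars and shoppers whenever $P_j\ge z-\e$. Their mass tends to $1$, so $(z-2)\bG_j(z-\e)\le6/5+o(1)$, uniformly in $z$. Hence $\psi_i(z)\le1.5+o(1)$.

\smallskip\noindent\underline{Step B5}: No pricing after $\{t\}$ keeps her silent.
Fix a small $\e$. Let $H_i$ be the law of firm $i$'s price after $\{t\}$. Let $\lambda_i$ be the probability that it then assigns to her having concealed from $j$.

Each $H_i$ puts positive probability on prices above $2.1$; otherwise revealing to $i$ would reduce her loss to at most $2.1+\e$. By \eqref{E:psi}, it follows that $\lambda_i<1$. It also follows that the price $1.9$ earns each firm a positive profit under its belief. So prices above $t_i$ are not optimal, and both supports are compact.

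Let $\underline u$ be the smallest surplus $t_k-z$ over both firms $k$ and all $z$ in the support of $H_k$. Then $t_k-\underline u>2.1$ for both firms. The firms cannot both offer $\underline u$ with positive probability. If they did, one of them would lose that tie with positive probability when she reveals to both. As $\lambda_k<1$, it would gain from a slight price cut.

Let $i$ be the firm that offers $\underline u$ with positive probability, if there is one. Otherwise let $i$ be a firm whose support attains $\underline u$. In either case, $H_j$ offers strictly more than $\underline u$ almost surely, and firm $i$ has optimal prices converging to $t_i-\underline u>2.1$. Along these prices, its probability of selling against $H_j$ tends to zero. By \eqref{E:psi}, its optimal profit is at most $1.83\lambda_i$. But the price $1.9$ earns strictly more than $1.87\lambda_i$, because it also sells with positive probability against $H_j$. This contradiction completes the proof.
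\end{proof}

The last two proofs use one device. Let $0\le g\le q$ on an interval that is divided into cells. In each cell, take the closed initial subinterval whose $q$-mass equals the $g$-mass of the cell. We call the union the \emph{left packing} of $g$. Its cumulative $q$-mass is at least the cumulative $g$-mass, with equality at the endpoints of cells.

\begin{proof}[Proof of Proposition~\ref{P:never} on p.~\pageref{P:never}]
Let $B(z)=R_1/z-Q_1(z)\ge0$. Since $r_1\in(0,X)$, we have $B(r_1)=B'(r_1)=0$, and $B'$ is continuous near $r_1$. Set $p_1=r_1-\e$, $p_2=r_2$, and $c=p_1-p_2$. Then $0<B(p_1)=o(\e)$.

Fix $\eta>0$ with $\eta\le\min q$ and $2\eta\le R_2/r_2^2$, and let $y_0=B(p_1)/\eta$. Let $S$ consist of the point $c$ and the left packing of the constant $\eta$ on the cells $[c+2^{-k-1}y_0,\,c+2^{-k}y_0]$, $k\ge0$. For small $\e$, we have $S\subset(-p_2,p_1)$, so $S$ is a silent set. Its cumulative mass $N(y)=\mu(S\cap[c,c+y])$ satisfies
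\[
\eta\min\{y,y_0\}\le N(y)\le2\eta y .
\]

Firm 1 earns $p_1(Q_1(p_1)+B(p_1))=R_1$ at its list price, and a cut attracts no one. At $z=p_1+y$, its demand is $Q_1(z)+B(p_1)-N(y)$. This is at most $R_1/z$ if $N(y)\ge B(p_1)-B(z)$. For $y\ge y_0$, that inequality holds because $B\ge0$. For $y\le y_0$, it holds because $|B'|\le\eta$ on $[p_1,p_1+y_0]$ when $\e$ is small.

Firm 2 earns $R_2$ and cannot gain from an increase. A cut of $y<r_2$ gives demand at most $R_2/r_2+2\eta y\le R_2/(r_2-y)$. So Lemma~\ref{L:construct} applies.

Relative to ALV's equilibrium, types with $x\ge r_1$ gain $\e$. Silent types lose at most $p_1$, and no other type loses. The net gain is at least $\e Q_1(r_1)-p_1B(p_1)$, which is positive for small $\e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:optimal} on p.~\pageref{P:optimal}]
\underline{Step 1}: Consequences of log-concavity.
The density is largest at $0$. The first-order condition gives $Q(r)=rq(r)$, so $R=r^2q(r)$. If the right derivative of $\log q$ at $r$ is $-\lambda<0$, then $Q(r)\le q(r)/\lambda$, so $\lambda\le1/r$. By concavity, $\log q$ has slope at least $-1/r$ on $[0,r]$. Hence, for each $a\ge0$,
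\begin{equation}\label{E:mono}
(a+y)^2q(y)\ \text{ is strictly increasing in $y$ on }[0,r-a].
\end{equation}
Taking $a=0$ shows that $\hat p$ exists and is unique, and that $-A'(z)=R/z^2-q(z)\ge0$ on $(0,r)$. Taking $a=0$ and $a=\hat p$ gives $(\hat p+y)^2(q(y)+q(\hat p+y))\ge R$ whenever $\hat p+y\le r$. Thus
\begin{equation}\label{E:slope}
0\le-A'(\hat p+y)\le q(y)\qquad\text{for }0\le y\le\hat p .
\end{equation}
Since $Q$ is log-concave, $Q(z)\le\frac12e^{-2q(0)z}$, and so $R\le1/(4e\,q(0))$. Also $R\le2q(0)\hat p^{\,2}$. Multiplying these bounds gives $R\le\hat p/2$, that is,
\begin{equation}\label{E:room}
A(\hat p)\le Q(0)-Q(\hat p).
\end{equation}

\smallskip\noindent\underline{Step 2}: The lower bound.
Take any pure-price equilibrium. If $p_i<r$, Lemma~\ref{L:necessary}(b) gives $N_i(z-p_j)\le q(0)(z-p_i)$. Dividing \eqref{E:nec} by $z-p_i$ and letting $z\downarrow p_i$ gives $p_i^2(q(0)+q(p_i))\ge R$. Hence both list prices are at least $\hat p$.

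A consumer counted in $\nu_i$ has a loss that exceeds the bound in Lemma~\ref{L:necessary}(a) by at least $p_i-\max\{x_i,0\}$. So the expected loss is at least $\Lambda_1+\Lambda_2$, where
\[
\Lambda_i=\int_0^{p_i}\bigl(Q(s)+N_i(s)\bigr)\,ds .
\]
If $p_i\ge r$, then $\Lambda_i\ge R+\int_0^r(Q(s)-Q(r))\,ds\ge\Lambda/2$.

Suppose that $p_i<r$, and let $s\in[0,p_i]$. Since $N_i(p_i)\ge A(p_i)$, we have $N_i(s)\ge A(p_i)-(Q(s)-Q(p_i))$. We also have $N_i(s)\ge A(p_i)-A(p_j+s)$. This is trivial if $p_j+s\le p_i$, and otherwise it follows from \eqref{E:nec} with $z=\min\{p_j+s,r\}$. Combining the two bounds, and using $p_i(Q(p_i)+A(p_i))=R$,
\[
\Lambda_i\ge R+\int_0^{p_i}\bigl[Q(s)-Q(p_i)-A(p_j+s)\bigr]^+ds .
\]
The right side is nondecreasing in $p_i$ and $p_j$, so it is at least $\Lambda/2$.

\smallskip\noindent\underline{Step 3}: Approaching the bound.
Set both list prices to $\hat p$. On $[0,\hat p]$, let
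\[
m(y)=\min\{A(\hat p+y),\ Q(y)-Q(\hat p)\}.
\]
By \eqref{E:slope} and \eqref{E:room}, $m$ is Lipschitz, $0\le-m'\le q$ almost everywhere, $m(0)=A(\hat p)$, and $m(\hat p)=0$. Let $S_+$ be the left packing of $-m'$ on $k$ equal cells, without the point $\hat p$, and let $S=S_+\cup(-S_+)$. The tail mass $m_k(y)=\mu(S_+\cap[y,\infty))$ satisfies $m_k(0)=m(0)$. On $[0,\hat p]$ it is at most $m$, and it converges uniformly to $m$ as $k\to\infty$.

Each firm earns $R$ at its list price. At the price $\hat p+y$, its demand is
\[
Q(\hat p+y)+m_k(y)\le Q(\hat p+y)+A(\hat p+y)\le R/(\hat p+y).
\]
At the price $\hat p-y>0$, its demand is at most $R/\hat p+q(0)y\le R/\hat p+Ry/\hat p^{\,2}\le R/(\hat p-y)$. So Lemma~\ref{L:construct} applies.

The resulting equilibrium is efficient, and open types pay $|x|$. Its expected loss is
\[
2R+2\int_0^{\hat p}\bigl(Q(s)-Q(\hat p)-m_k(s)\bigr)\,ds,
\]
which converges to $\Lambda$.
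\end{proof}

\end{document}
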